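\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A short construction of chaotic almost minimal subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cyr, Kra, and Schmieding proved that for each $d\geq 1$, some chaotic almost minimal $\Z^d$-subshift carries two distinct nonatomic ergodic measures. We give a short, self-contained proof that treats all $d$ at once. The subshift is generated by one explicit sequence of periodic points, and the measures are found by Baire category. The argument produces uncountably many of them.
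\end{abstract}

\maketitle

\section{Furstenberg's Theorem and almost minimality}

Let $p,q\geq 2$ be integers with no common power. Furstenberg~\cite{furstenberg} proved that the only infinite closed subset of $\R/\Z$ that is mapped into itself by both $\times p$ and $\times q$ is the whole circle. His question of whether Lebesgue measure is the only nonatomic probability measure preserved by both maps is the measurable counterpart of this result.

Cyr, Kra, and Schmieding~\cite{CKS} isolated the topological features of this example. They call a faithful, transitive action \emph{chaotic almost minimal}, or \emph{CAM}, when its periodic points are dense and it has no infinite proper subsystem. Their main result~\cite[Theorems 1.1 and 1.2]{CKS} is that these features do not force uniqueness of the measure: for each $d\geq 1$, some CAM $\Z^d$-subshift on two symbols has two distinct nonatomic ergodic measures. We give a short proof, which yields somewhat more.

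\begin{theorem}
\label{th:main}
For every $d\geq 1$, there is a subshift $X\subset\{0,1\}^{\Z^d}$ that is chaotic almost minimal and supports uncountably many nonatomic ergodic probability measures.
\end{theorem}

The construction in~\cite{CKS} has $2n$ words on level $n$, with lengths chosen to satisfy a list of frequency estimates. These estimates are used to prove that no word occurs in the square of another word of the same level, and that two limit measures have no periodic ergodic components. Salo~\cite{salo} gave a much shorter construction of CAM subshifts, with two new words on each level, and extended it to finitely generated residually finite groups, but he does not consider invariant measures. Earlier, Downarowicz and Ye~\cite{DY} had built nonminimal systems of positive entropy in which each point is transitive or periodic.

The mechanism that rules out infinite proper subsystems is taken from~\cite{CKS} and~\cite{salo}: each new word contains periodic repetitions of older words, and these are bordered by copies of a word from the preceding level. In particular, Lemma~\ref{lemma:adjacent} is a version of~\cite[Proposition on the structure of points, Section 4]{CKS} and of the inductive claim in the proof of~\cite[Theorem 2]{salo}. Our change is in the proportions. In both papers, a new word receives repetitions of all the older words, and in~\cite{CKS} these must be kept rare. Here each level has one word, it receives repetitions of only one older word, and these fill almost all of it. Consequently each of the periodic measures that we build is a limit of the others, and Baire's Theorem supplies the nonatomic ergodic measures. No parameters need to be tuned, no word needs to be recognized inside another, and the ergodic decomposition is not used.

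Two further ingredients are classical. The sets $W_n$ below are modeled on those in Oxtoby's example of a minimal subshift that is not uniquely ergodic~\cite{oxtoby}. Passing from periodic measures to nonatomic ergodic ones by category goes back to Parthasarathy~\cite{parthasarathy} and Sigmund~\cite{sigmund} (see also~\cite{GK}).

Section~\ref{sec:CAM} fixes the terminology. The subshift is defined in Section~\ref{sec:construction}, it is shown to be CAM in Proposition~\ref{prop:CAM}, and the measures are obtained in Proposition~\ref{prop:measures}.

\section{CAM systems}
\label{sec:CAM}

\subsection{Definitions and notation}
Fix $d\geq 1$ and let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. All intervals are intervals of integers. The group $\Z^d$ acts on the compact space $\{0,1\}^{\Z^d}$ by the shifts $(\sigma^gx)(h)=x(g+h)$, and a \emph{subshift} is a closed invariant subset. A point is \emph{$L$-periodic} if it is fixed by $L\Z^d$. There are $2^{L^d}$ such points, and a point has finite orbit exactly when it is $L$-periodic for some $L\geq 1$.

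A \emph{pattern} is a function $u\colon F\to\{0,1\}$ on a finite set $F\subset\Z^d$, and $[u]$ is the cylinder set of points that agree with $u$ on $F$. We say that $u$ \emph{occurs} in a point, or in another pattern, if a translate of $u$ is a restriction of it, and that $u$ occurs in a subshift if it occurs in one of its points.

All measures are invariant Borel probability measures. We use the standard fact that the measures on a subshift form a convex set that is compact and metrizable in the weak* topology, and that the extreme points of this set are the ergodic measures (see~\cite[Chapter 8]{EW}).

\subsection{The CAM property}
For subshifts, the definition in~\cite{CKS} reads as follows.

\begin{definition}
\label{def:CAM}
A subshift $X$ is \emph{chaotic almost minimal (CAM)} if:
\begin{enumerate}
\item it is \emph{transitive}, meaning that any two nonempty open subsets of $X$ are met by a common orbit, and \emph{faithful}, meaning that no $\sigma^g$ with $g\neq0$ is the identity on $X$;
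\item the points with finite orbit are dense in $X$;
\item each subshift $Y\subsetneq X$ is finite.
\end{enumerate}
\end{definition}

\section{Existence of a $\Z^d$-CAM system}

\subsection{The construction}
\label{sec:construction}
For $n\geq 1$, let $r(n)$ be the exponent of $2$ in the factorization of $n$. Then $0\leq r(n)<n$, and $r$ takes every nonnegative integer value infinitely often. Set $L_n=(n+1)!/2$, so that $L_1=1$ and $L_{n+1}=(n+2)L_n$, and define the \emph{walls}
\[
W_n=\bigl\{g\in\Z^d : g_i\in L_{n+1}\Z+[-L_n,L_n)\text{ for some } 1\leq i\leq d\bigr\}.
\]
Let $x_0$ be the constant point $0$, let $x_1$ be the constant point $1$, and for $n\geq 1$ put
\begin{equation}
\label{eq:recursion}
x_{n+1}(g)=
\begin{cases}
x_n(g) & \text{if } g\in W_n,\\
x_{r(n)}(g) & \text{if } g\notin W_n.
\end{cases}
\end{equation}
Define $X$ to be the closure of the union of the orbits of $x_0,x_1,x_2,\dots$.

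As $W_n$ is invariant under $L_{n+1}\Z^d$, induction shows that $x_0,\dots,x_n$ are all $L_n$-periodic. An \emph{$n$-cell} is a translate of $[0,L_n)^d$ by an element of $L_n\Z^d$, and two $n$-cells are \emph{adjacent} if they differ by $\pm L_ne_i$ for some $i$. Note that $W_n$ is a union of $n$-cells.

Let $a_n$ be the pattern that $x_n$ carries on each $n$-cell. Then $a_{n+1}$ consists of a frame of copies of $a_n$ around the cube
\[
Q_n=[L_n,(n+1)L_n)^d,
\]
on which it agrees with $x_{r(n)}$ (see Figure~\ref{figure:frame}). For example, when $d=1$,
\[
a_1=1,\quad a_2=101,\quad a_3=a_2\,1^6\,a_2,\quad a_4=a_3\,0^{36}\,a_3,\quad a_5=a_4\,a_2^{80}\,a_4 .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\fill[yellow!40] (1,1) rectangle (4,4);
\foreach \i in {0,...,4}{
  \foreach \j in {0,4}{
    \draw (\i,\j) rectangle ++(1,1);
    \node at (\i+0.5,\j+0.5) {$a_n$};
  }
}
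\foreach \i in {0,4}{
  \foreach \j in {1,2,3}{
    \draw (\i,\j) rectangle ++(1,1);
    \node at (\i+0.5,\j+0.5) {$a_n$};
  }
}
\node at (2.5,2.5) {$x_{r(n)}$};
\end{tikzpicture}
\caption{The pattern $a_{n+1}$ for $d=2$. The shaded cube $Q_n$ is $n$ cells wide, and the frame is one cell wide.}
\label{figure:frame}
\end{figure}

\subsection{The system is CAM}
We need two properties of the patterns $a_n$.

\begin{lemma}
\label{lemma:language}
A pattern that occurs in $X$ occurs in $a_n$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Since cylinder sets are open, the pattern occurs in some $x_k$. As $x_k$ is periodic, the pattern occurs in the restriction of $x_k$ to any large enough cube. Taking $n$ large with $r(n)=k$ and using the cube $Q_n$, we find it in $a_{n+1}$. Finally, each $a_m$ occurs in $a_{m+1}$.
\end{proof}

\begin{lemma}
\label{lemma:adjacent}
Let $n\geq1$ and $m\geq 0$. If $x_m$ carries different patterns on two adjacent $n$-cells, then one of these patterns is $a_n$.
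\end{lemma}

\begin{proof}
Fix $n$. There is nothing to prove for the $L_n$-periodic points $x_0,\dots,x_n$. Let $m\geq n$, assume the statement for $x_0,\dots,x_m$, and consider $x_{m+1}$ on two $n$-cells $C$ and $C'=C\pm L_ne_i$. Each of them lies in a single $m$-cell, and so is either inside $W_m$ or disjoint from it. If both are inside or both are disjoint, then $x_{m+1}$ agrees on $C\cup C'$ with $x_m$ or with $x_{r(m)}$, and the inductive assumption applies.

Otherwise, say that $C\subset W_m$ and $C'\cap W_m=\emptyset$. Then $C$ and $C'$ lie in different $m$-cells, and so $g_i\in L_m\Z+[-L_n,L_n)$ for all $g\in C$. For $n\leq j<m$, we have $L_{j+1}\mid L_m$ and $L_n\leq L_j$, and hence $C\subset W_j$ as well. By~\eqref{eq:recursion}, $x_{m+1}=x_m=\dots=x_n$ on $C$. Thus $x_{m+1}$ carries $a_n$ on $C$.
\end{proof}

\begin{proposition}
\label{prop:CAM}
The subshift $X$ is infinite and CAM.
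\end{proposition}

\begin{proof}
The points with finite orbit are dense by the definition of $X$. By Lemma~\ref{lemma:language}, any two patterns that occur in $X$ occur in a common $x_n$, and so $X$ is transitive.

To check faithfulness, let $g\in\Z^d$ have $g_i\neq 0$, and take an odd $n\geq|g_i|$. The point $x_{n+1}$ equals $0$ on $Q_n$, because $r(n)=0$. It equals $1$ on the hyperplane $\{h:h_i=0\}$, because this hyperplane lies in all of the walls. As $Q_n$ has side at least $|g_i|$, it contains some $h$ with $h_i=tg_i$ and $t\in\Z$. Then $x_{n+1}(h)=0$ and $x_{n+1}(h-tg)=1$, and so $\sigma^gx_{n+1}\neq x_{n+1}$. Thus the action is faithful, and in particular $X$ is infinite.

Now let $Y\subsetneq X$ be a subshift. Some pattern occurs in $X$ but not in $Y$, and so by Lemma~\ref{lemma:language} some $a_n$ does not occur in $Y$. By Lemma~\ref{lemma:adjacent}, each of the points $x=x_m$ satisfies, for all $g$ and $i$,
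\[
x(g)\neq x(g+L_ne_i)\quad\Longrightarrow\quad a_n\text{ occurs in } x|_{g+[-2L_n,2L_n]^d}.
\]
The points with this property form a closed invariant set, and so every point of $X$ has it. Hence every point of $Y$ is $L_n$-periodic, and $Y$ is finite.
\end{proof}

\subsection{Invariant measures}
Let $\mu_k$ be the uniform measure on the finite orbit of $x_k$. Each $\mu_k$ is ergodic.

\begin{lemma}
\label{lemma:perfect}
The set $P=\{\mu_k:k\geq0\}$ has no isolated points.
\end{lemma}

\begin{proof}
Fix $k$ and let $n$ satisfy $r(n)=k$. The points $x_{n+1}$ and $x_k$ are both $L_{n+1}$-periodic, and they agree off the set $W_n$, whose density is at most $2d/(n+2)$. Counting the $g\in[0,L_{n+1})^d$ for which $g+F$ meets $W_n$, we see that every pattern $u\colon F\to\{0,1\}$ satisfies
\[
\bigl|\mu_{n+1}([u])-\mu_k([u])\bigr|\leq\frac{2d\,|F|}{n+2}.
\]
Thus $\mu_{n+1}\to\mu_k$ as $n\to\infty$ along $r^{-1}(k)$. Since $X$ is infinite, some pattern occurs in $X$ but not in $x_k$. By Lemma~\ref{lemma:language} it occurs in $x_{n+1}$ for all large $n$, and for these $n$ we have $\mu_{n+1}\neq\mu_k$.
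\end{proof}

\begin{proposition}
\label{prop:measures}
The subshift $X$ supports uncountably many nonatomic ergodic measures.
\end{proposition}

\begin{proof}
Let $M$ be the space of measures on $X$, with a metric $\rho$ for the weak* topology, and let $K$ be the closure of $P$ in $M$. As in~\cite[Proposition 1.3]{phelps}, the nonergodic measures, being the nonextreme points of $M$, are the union of the compact sets
\[
N_j=\bigl\{\tfrac12(\nu+\nu') : \nu,\nu'\in M,\ \rho(\nu,\nu')\geq 1/j\bigr\},\qquad j\geq1 .
\]
Each $N_j$ is disjoint from $P$, and so $N_j\cap K$ is nowhere dense in $K$. By Lemma~\ref{lemma:perfect}, each singleton is also nowhere dense in $K$. By Baire's Theorem, the compact metric space $K$ is not covered by the sets $N_j$ together with countably many points. Therefore $K$ contains uncountably many ergodic measures.

If an ergodic measure has an atom, then the orbit of the atom has full measure and all of its points have the same mass, and so the measure is uniform on a finite orbit. There are only countably many finite orbits, and the statement follows.
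\end{proof}

Propositions~\ref{prop:CAM} and~\ref{prop:measures} together prove Theorem~\ref{th:main}. Each of the nonatomic measures has support equal to $X$, since its support is an infinite subshift.

\section{Further directions}

The proof of Lemma~\ref{lemma:perfect} relies on the boundary of a large cube being a small part of the cube, and this has no analog in a nonamenable group. Since CAM subshifts exist on such groups by~\cite{salo}, we ask:

\begin{question}
Does Theorem~\ref{th:main} hold with $\Z^d$ replaced by an arbitrary infinite, finitely generated, residually finite group?
\end{question}

The category argument shows that the measures are numerous, but it does not describe the simplex that they form.

\begin{question}
Which Choquet simplices arise as the space of invariant measures of a CAM $\Z^d$-subshift?
\end{question}

\end{document}
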